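\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\newcommand{\im}{\operatorname{im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand\norm[1]{\left\lVert#1\right\rVert}

\title{A Short Proof of the Slow Manifold Theorems for Fast-Slow Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Fenichel-type theorems of \textit{discrete geometric singular perturbation theory}. These assert that a compact normally hyperbolic critical manifold of a $C^r$ fast-slow map persists, together with its stable and unstable manifolds and their foliations. We rewrite the map near the whole critical manifold as one implicit recurrence on a Euclidean space. The recurrence is described by three Lipschitz constants and keeps its form when time is reversed. Solving its slow equation forwards gives the stable manifold, and solving it backwards gives the stable fibers. One elementary lemma on Picard iterates supplies all the regularity. The proof covers every $r\geq1$, non-invertible maps and critical manifolds with boundary, and it needs no condition excluding zero multipliers.
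\end{abstract}

\noindent\textbf{Keywords:} geometric singular perturbation theory, fast-slow maps, slow manifolds, invariant foliations.

\noindent\textbf{MSC2020:} 37D10, 37C05, 37C86, 34D15.

\section{Introduction}

The purpose of this article is to simplify the proof of the invariant manifold theorems for fast-slow maps
\begin{equation}\label{eq:map}
z\mapsto H(z,\eps)=z+N(z)f(z)+\eps G(z,\eps),\qquad z\in\R^n,
\end{equation}
near a compact normally hyperbolic piece $S$ of the critical manifold $\{f=0\}$. In the form due to Jelbart and Kuehn \cite[Theorems 3.1--3.4]{JK}, these theorems provide a slow manifold, its stable and unstable manifolds, and foliations of the latter by fast fibers. A complete proof has two tasks:
\begin{itemize}
\item[(I)] \textit{Preparation}: bring the map into a tractable form, although $S$ may be curved or have a boundary, its stable and unstable bundles may be non-trivial, and $H$ need not be invertible.
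\item[(II)] \textit{Construction}: produce the manifolds and fibers with the correct smoothness and rates.
\end{itemize}

The theory goes back to Fenichel \cite{Fe71,Fe79} and Hirsch, Pugh \& Shub \cite{HPS}. In \cite{JK}, task (I) is treated by local normal forms, a verification of inflowing, outflowing and rate conditions, and a final appeal to a partition of unity. Task (II) is delegated to eleven theorems from five chapters of Nipp \& Stoffer \cite{NS}. Among the other approaches, Berger \& Bounemoura \cite{BB} have a notably short persistence proof based on Schauder's theorem and cone fields. Their theorems concern diffeomorphisms and closed manifolds, and do not include the fibers. Capi\'nski \& Zgliczy\'nski \cite{CZ} allow non-invertible maps and construct the fibers, using higher order cones to obtain $C^k$ objects from a $C^{k+1}$ map. A recent graph transform construction of locally invariant manifolds and foliations is given in \cite{Mac}. For fast-slow ODEs there are Lyapunov--Perron proofs, e.g.~\cite{Sa,DAB}.

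Our proof belongs to the sequence space tradition of Perron and Irwin \cite{Ir}. The closest earlier work is that of Chaperon \cite{Ch04,Ch08}, from which we take the idea of replacing a map by a correspondence whose unstable equation is solved backwards. Exponential weights for center directions and for fibers are classical \cite{VvG,Sa,CLL}. Lemma \ref{lem:picard} is a coordinatewise version of the fiber contraction argument of Hirsch \& Pugh \cite{HP}. The embedding of the normal bundle in a trivial one is used by Eldering \cite{El}. Our contribution is an arrangement of these ideas in which little remains to be checked:
\begin{itemize}
\item The slow variable ranges over $\R^n$ instead of the critical manifold, which is recovered as the zero set of a first integral. Thus there are no charts, no patching and no inflowing or outflowing conditions.
\item The resulting recurrence has the same form in both time directions. Each unstable statement is therefore a stable statement, even if $H$ is not invertible.
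\item Manifolds and fibers solve the same three equations, and one lemma gives the $C^r$ smoothness of both and the $C^{r-1}$ smoothness of the foliations. No graph transform, cone field or theorem on scales of Banach spaces is needed.
\end{itemize}
We quote no result from invariant manifold theory. The tools are the contraction principle, the inverse function theorem, Weierstrass approximation, and the smooth dependence of spectral projections and positive square roots on a matrix.

Section \ref{sec:setting} fixes the setting and Section \ref{sec:results} states the theorems, which are proved in Section \ref{sec:proofs}. Three examples in Section \ref{sec:examples} illustrate the statements, and Section \ref{sec:outlook} concludes.

\section{Fast-slow maps and normal hyperbolicity}\label{sec:setting}

Let $H$ be a $C^r$ map, $1\leq r<\infty$, from an open subset of $\R^n\times\R$ to $\R^n$. We write $H_\eps=H(\cdot,\eps)$ and call $H_0$ the \textit{layer map}.

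\begin{assumption}\label{ass:1}
\textup{(Critical manifold)} The set $S$ is a compact subset of a $k$-dimensional $C^r$ submanifold $M\subset\R^n$ without boundary, and every point of $M$ is fixed by $H_0$.
\end{assumption}

For \eqref{eq:map} one takes $M=\{f=0\}$, but the factorisation $Nf$ is only needed in Theorem \ref{thm:graph}. For $x\in M$ the matrix $A(x)=DH_0(x)$ is the identity on $T_xM$. The eigenvalues of the map it induces on $\R^n/T_xM$ are the \textit{non-trivial multipliers}. For \eqref{eq:map} they are the eigenvalues of $I+Df\,N$, because $Df\,A=(I+Df\,N)Df$ on $M$.

\begin{assumption}\label{ass:2}
\textup{(Normal hyperbolicity)} At no point of $S$ does a non-trivial multiplier have modulus one.
\end{assumption}

Let $\nu_A<1$ be the largest modulus of a stable multiplier on $S$, and $\nu_R>1$ the smallest modulus of an unstable one. If there are none we put $\nu_A=0$, respectively $\nu_R=\infty$. Throughout, we fix arbitrary rates
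\[
\chi_A\in(\nu_A,1),\qquad \chi_R\in(1,\nu_R).
\]

We describe invariant manifolds as graphs in a tube. Let $E=\R^n\times\R^n\times\R^n$, with points $y=(x,s,u)$ and norm $|y|=\max(|x|,|s|,|u|)$. Given $C^r$ subbundles $E^s,E^u$ of $M\times\R^n$, put
\[
\mathcal B_\delta=\{(x,s,u): x\in M,\ s\in E^s_x,\ u\in E^u_x,\ |s|,|u|<\delta\}.
\]
A \textit{tube} is an open neighbourhood $U$ of $M$ in $\R^n$ together with a bi-Lipschitz $C^r$ diffeomorphism $\iota:U\to\mathcal B_\delta$ such that $\iota(x)=(x,0,0)$ on $M$. We use $(x,s,u)$ as coordinates on $U$, and say that such a point lies \textit{over} $x$. The distance $d(z,\tilde z)=|\iota(z)-\iota(\tilde z)|$ is equivalent to the Euclidean one.

\section{Slow manifold theorems}\label{sec:results}

Under Assumptions \ref{ass:1}--\ref{ass:2}, and after $M$ is replaced by a smaller neighbourhood of $S$ in $M$, there exist a tube $U$, an open set $U_0$ with $S\subset U_0\subset U$, and $\eps_0>0$ such that the following four theorems hold for $|\eps|<\eps_0$. The ranks of $E^s$ and $E^u$ are the numbers of stable and unstable multipliers. Smoothness always includes joint smoothness in $\eps$, and $C^0$ means continuous.

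\begin{thm}\label{thm:slow}
\textup{(Slow manifolds)} There is a $C^r$ function $\sigma(x,\eps)\in E^s_x\times E^u_x$, $x\in M$, with $|\sigma|\leq C|\eps|$, whose graph $S_\eps\subset U$ is locally invariant. More precisely, there is a $C^r$ diffeomorphism $h_\eps$ of $S_\eps$ such that
\[
H_\eps(z)=h_\eps(z),\qquad H_\eps(h_\eps^{-1}(z))=z\qquad\text{for all }z\in S_\eps\cap U_0 .
\]
\end{thm}

In particular, the part of $S_\eps$ over $S$ is compact, diffeomorphic to $S$ and $O(\eps)$-close to it.

\begin{thm}\label{thm:graph}
\textup{(Slow manifolds as graphs)} Let $H$ have the form \eqref{eq:map}, and write $z=(z_1,z_2)\in\R^k\times\R^{n-k}$. Suppose that $S$ is a graph $z_2=\varphi_0(z_1)$ over a compact set $\mathcal K$, and that $D_{z_2}f$ is invertible on $S$. Then near $S$ the manifold $S_\eps$ is the graph of a $C^r$ function $\varphi_\eps$ on a neighbourhood of $\mathcal K$, and uniformly on $\mathcal K$,
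\begin{equation}\label{eq:expansion}
\varphi_\eps=\varphi_0-\eps\,(D_{z_2}f)^{-1}(Df\,N)^{-1}Df\,G\big|_{S,\,\eps=0}+o(\eps).
\end{equation}
The remainder is $O(\eps^2)$ if $r\geq2$.
\end{thm}

\begin{thm}\label{thm:manifolds}
\textup{(Stable and unstable manifolds)} There are $C^r$ functions $\phi^s(x,s,\eps)\in E^u_x$ and $\phi^u(x,u,\eps)\in E^s_x$, defined on the $\delta$-disc bundles of $E^s$ and $E^u$ and uniformly Lipschitz in $\eps$, whose graphs $W^s_\eps,W^u_\eps\subset U$ have the following properties.
\begin{enumerate}
\item[(i)] $S_\eps=W^s_\eps\cap W^u_\eps$.
\item[(ii)] There are $C^r$ maps $H^+_\eps:W^s_\eps\to W^s_\eps$ and $H^-_\eps:W^u_\eps\to W^u_\eps$, extending $h_\eps$ and $h_\eps^{-1}$, such that
\[
H_\eps=H_\eps^+\ \text{ on }W^s_\eps\cap U_0,\qquad H_\eps\circ H^-_\eps=\mathrm{id}\ \text{ on }W^u_\eps\cap U_0 .
\]
\item[(iii)] $H_\eps$ is injective on $W^u_\eps\cap U_0$, and $H_\eps(W^u_\eps\cap U_0)\cap U\subset W^u_\eps$.
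\item[(iv)] Every infinite forward (backward) orbit of $H_\eps$ in $U_0$ lies in $W^s_\eps$ (in $W^u_\eps$).
\end{enumerate}
\end{thm}

Being graphs of this kind, $W^{s/u}_\eps$ are diffeomorphic and $O(\eps)$-close to $W^{s/u}_0$.

\begin{thm}\label{thm:fibers}
\textup{(Stable and unstable foliations)} The manifolds $W^{s/u}_\eps$ are disjoint unions of fibers $w^{s/u}_\eps(p)\ni p$, where $p\in S_\eps$, with the following properties.
\begin{enumerate}
\item[(i)] $H^+_\eps(w^s_\eps(p))\subset w^s_\eps(h_\eps(p))$ and $H^-_\eps(w^u_\eps(p))\subset w^u_\eps(h_\eps^{-1}(p))$.
\item[(ii)] With respect to $d$, the map $H^+_\eps$ is $\chi_A$-Lipschitz on each stable fiber, and $H^-_\eps$ is $\chi_R^{-1}$-Lipschitz on each unstable fiber.
\item[(iii)] There is a bijection $\Xi_\eps$ from the $\delta$-disc bundle of $E^s$ onto $W^s_\eps$ which maps the disc over $x$ onto the fiber whose base point lies over $x$. It is a $C^r$ embedding on each disc, and $\Xi_\eps$ and $\Xi_\eps^{-1}$ are $C^{r-1}$. The same holds for $W^u_\eps$.
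\item[(iv)] Fibers with base point over $S$ lie in $U_0$. For $p\in S$, the fiber $w^s_0(p)$ (respectively $w^u_0(p)$) is the set of points having a forward (backward) orbit of $H_0$ in $U_0$ which converges to $p$.
\end{enumerate}
\end{thm}

By (iii) and (iv), the foliations converge fiber by fiber to those of the layer map as $\eps\to0$. By (i) and (ii), for $\xi\in w^s_\eps(p)$ we have
\begin{equation}\label{eq:rate}
d\big(H_\eps^j(\xi),H_\eps^j(p)\big)\leq\chi_A^j\,d(\xi,p)
\end{equation}
as long as both orbits stay in $U_0$. The analogous estimate holds for $H^-_\eps$ with the factor $\chi_R^{-j}$.

\begin{remark}\label{rem:compare}
\textup{Restricting to $S$ gives Theorems 3.1--3.4 of \cite{JK}, in which three points have to be read with care.}
\begin{enumerate}
\item[\textup{(a)}] \textup{Local invariance refers to a suitable neighbourhood, here $U_0$ or the part of $U$ over $S$. For non-invertible $H$, the symbol $H^{-1}$ means the branch $H^-_\eps$.}
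\item[\textup{(b)}] \textup{The estimate \eqref{eq:rate} needs an adapted distance. In the Euclidean norm it holds with a constant prefactor, which cannot be dropped in general.}
\item[\textup{(c)}] \textup{The remainder $O(\eps^2)$ in \eqref{eq:expansion} can fail for $r=1$.}
\end{enumerate}
\textup{Section \ref{sec:examples} contains examples for (b) and (c). In two respects we obtain more than is stated in \cite{JK}: each fiber is $C^r$, and zero multipliers play no role.}
\end{remark}

\section{Proofs}\label{sec:proofs}

Put $\kappa=\max(\chi_A,\chi_R^{-1})<1$. Choose $L>1$ and then $\eta\in(0,\kappa)$ such that
\begin{equation}\label{eq:theta}
\theta:=\max\big(\kappa L^{r+1},\,L^{-1}+\eta\big)<1 .
\end{equation}
We shall replace $H$ by a recurrence on $E$. For $y=(x,s,u)$ and $y'=(x',s',u')$ we write $y\to y'$ if
\begin{equation}\label{eq:rec}
x'=x+g(y,y',\eps),\qquad s'=a(y,y',\eps),\qquad u=b(y,y',\eps).
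\end{equation}
The functions $g,a,b:E\times E\times(-\eps_0,\eps_0)\to\R^n$ will satisfy:
\begin{itemize}
\item[(R1)] They are $C^r$ and bounded, with bounded derivatives up to order $r$. Their Lipschitz constants in $(y,y')$, for the maximum norm, are at most $\eta$, $\chi_A$ and $\chi_R^{-1}$ respectively.
\item[(R2)] They vanish when $s=u=s'=u'=0$ and $\eps=0$.
\end{itemize}
A \textit{forward orbit} is a sequence $y_0\to y_1\to\cdots$, and a \textit{backward orbit} is a sequence $\cdots\to y_{-1}\to y_0$. Reversing time gives a recurrence of the same form, with $(s,a,\chi_A)$ and $(u,b,\chi_R^{-1})$ exchanged and $g$ replaced by $-g$.

We derive \eqref{eq:rec} in Section \ref{sub:prep}, solve it in Section \ref{sub:solve}, and return to $H$ in Section \ref{sub:main}.

\subsection{Preparatory results}\label{sub:prep}

We need one device from linear algebra (cf.~\cite[Chapter I]{Ka}). Let $Y,Z\subset\R^n$ be nearby subspaces with orthogonal projections $\Pi_Y,\Pi_Z$, and put $D=\Pi_Z\Pi_Y+(I-\Pi_Z)(I-\Pi_Y)$. Since $D\Pi_Y=\Pi_ZD$, the orthogonal matrix
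\[
R(Z,Y)=D(D^\top D)^{-1/2}
\]
maps $Y$ onto $Z$. It depends smoothly on $(Z,Y)$, and $R(Y,Y)=I$.

\begin{lemma}\label{lem:prep}
After shrinking $M$, there are a tube with coordinates $\iota=J^{-1}$, where $J$ is defined on $\mathcal B_{\delta_1}$, a neighbourhood $O$ of $S$ in $\R^n$, and a recurrence satisfying \textup{(R1)--(R2)}, with the following properties.
\begin{enumerate}
\item[(a)] If $y\to y'$ and one of $x,x'$ lies in $M$, then both do, and $u\in E^u_x$, $s'\in E^s_{x'}$.
\item[(b)] If two forward orbits, or two backward orbits, satisfy $|y_j-y_j^*|\to0$ and $x_0^*\in M$, then $x_0\in M$.
\item[(c)] If $y,y'\in\mathcal B_{\delta_1}$ and $x\in O$, then $y\to y'$ if and only if $J(y')=H_\eps(J(y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: adapted norms.} Choose $\alpha\in(\nu_A,\chi_A)$ and $\beta\in(\nu_R^{-1},\chi_R^{-1})$. Shrink $M$ so that $\overline M$ is a compact subset of the original manifold, on which every non-trivial multiplier has modulus less than $\alpha$ or greater than $\beta^{-1}$. The matrix $A$ is only $C^{r-1}$, so we choose a $C^\infty$ matrix function $\Lambda$ on $\R^n$ with $\norm{\Lambda-A}\leq\gamma$ on $\overline M$. For small $\gamma$ and $x$ near $\overline M$, the matrix $\Lambda(x)$ has smooth spectral projections $P_s,P_c,P_u$ for the regions $|\mu|<\alpha$, $\alpha<|\mu|<\beta^{-1}$ and $|\mu|>\beta^{-1}$.

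Put $X_s=\Lambda P_s$ and $X_u=(\Lambda|_{\im P_u})^{-1}P_u$. The positive definite matrix $Q=\sum_{i\geq0}\alpha^{-2i}(X_s^i)^\top X_s^i$ is the unique solution of the linear equation $Q=I+\alpha^{-2}X_s^\top QX_s$. Hence $T_s=Q^{1/2}$ is smooth and $\norm{T_sX_sT_s^{-1}}\leq\alpha$. Define $T_u$ in the same way from $X_u$ and $\beta$. For $*\in\{s,u\}$ set
\[
K_*=T_*P_*,\qquad J_*=P_*T_*^{-1},\qquad E^*_x=\im K_*(x),\qquad B=T_uX_uT_u^{-1}.
\]
Then $K_uJ_u$ is a projection onto $E^u_x$, the matrix $B$ maps into $E^u_x$ and is injective on it, and
\begin{equation}\label{eq:linear}
\norm{K_s\Lambda J_s}\leq\alpha,\qquad\norm B\leq\beta,\qquad BK_u\Lambda J_u=K_uJ_u .
\end{equation}
All these matrices are continuous functions of $\Lambda(x)$, so they stay bounded on $\overline M$ as $\gamma\to0$.

\textit{Step 2: the tube.} The space $\mathcal N_x=\ker P_c(x)$ is a complement of $T_xM$, at an angle which is bounded below as $\gamma\to0$. By the inverse function theorem and compactness, the map $(x,v)\mapsto x+v$, $v\in\mathcal N_x$, is a $C^r$ diffeomorphism near $\overline M\times\{0\}$. For small $\varrho$, let $V$ be the image of $\{x\in M,\ |v|<\varrho\}$, and define $\pi(x+v)=x$. Put
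\[
J(x,s,u)=x+J_s(x)s+J_u(x)u,\qquad \iota(x+v)=\big(x,K_s(x)v,K_u(x)v\big).
\]
These maps are $C^r$ and Lipschitz, and they are mutually inverse between $\mathcal B_{\delta_1}$ and an open subset of $V$ if $\delta_1$ is small. For $x\in M$, the derivative $D\iota(x)$ sends $v\in T_xM$ to $(v,0,0)$ and $v\in\mathcal N_x$ to $(0,K_sv,K_uv)$. It therefore stays bounded as $\gamma\to0$.

\textit{Step 3: the equations.} For $x\in V$, and for small $\zeta=(s,u,u')\in\R^{3n}$ and $\eps$, write $\hat x=\pi(x)$ and $F=(F_x,F_s,F_u)=\iota\big(H_\eps(J(\hat x,s,u))\big)$. With $K_u,J_u,B$ evaluated at $\hat x$, define
\[
g_0=F_x+R(\mathcal N_{F_x},\mathcal N_{\hat x})(x-\hat x)-x,\qquad a_0=F_s,\qquad b_0=K_uJ_uu+B(u'-F_u).
\]
These are $C^r$ functions of $(x,\zeta,\eps)$ which vanish at $(x,0,0)$. At such a point the differential of $F$ in $\zeta$ is $D\iota\,A\,(J_s\,ds+J_u\,du)$. Replacing $A$ by $\Lambda$ gives
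\[
dF=(0,\ K_s\Lambda J_s\,ds,\ K_u\Lambda J_u\,du)+O(\gamma).
\]
If $\varrho$ is small, depending on $\gamma$, then $|dg_0|\leq2|dF_x|$. By \eqref{eq:linear} it follows that
\[
(dg_0,da_0,db_0)=(0,\ K_s\Lambda J_s\,ds,\ B\,du')+O(\gamma).
\]
We can thus fix $\gamma$, and then $\varrho$, such that at every point $(x,0,0)$ with $x\in V$,
\begin{equation}\label{eq:strict}
\norm{D_\zeta g_0}<\eta,\qquad\norm{D_\zeta a_0}<\chi_A,\qquad\norm{D_\zeta b_0}<\chi_R^{-1}.
\end{equation}

\textit{Step 4: the cutoff.} Let $\psi:\R^n\to[0,1]$ be smooth, compactly supported in $V$, and equal to $1$ on a neighbourhood $O$ of $S$. Let $\tau:\R^n\to\R^n$ be a smooth radial $1$-Lipschitz map with bounded derivatives, such that $\tau(v)=v$ for $|v|\leq\delta_1$ and $|\tau|\leq2\delta_1$. Apply $\tau$ to each of $s,u,u'$, and put
\[
(g,a,b)=(g_0,a_0,b_0)\big(x,\psi(x)\tau(\zeta),\psi(x)\eps\big)\quad\text{for }x\in V,\qquad (g,a,b)=0\quad\text{otherwise}.
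\]
These functions vanish for $x\notin\supp\psi$. They are $C^r$, they and their derivatives are bounded, and (R2) holds. As $\delta_1,\eps_0\to0$, their $x$-derivatives tend to zero uniformly, because $(g_0,a_0,b_0)(x,0,0)\equiv0$. Their $\zeta$-derivatives are bounded by the left-hand sides of \eqref{eq:strict}, up to a uniform $o(1)$. This gives (R1) for small $\delta_1$ and $\eps_0$.

\textit{Step 5: the three properties.} Let $y\to y'$. If $x\notin\supp\psi$ then $x'=x$. If $x\in V$, then $x'$ is the sum of $F_x\in M$ and a vector in $\mathcal N_{F_x}$ of length $|x-\hat x|$. Thus $V$ is invariant in both time directions, and
\[
|x-\pi(x)|\ \text{ is a first integral on }V,\text{ with zero set }M .
\]
Since $a_0\in E^s_{F_x}$ and $b_0\in E^u_{\hat x}$, this proves (a).

In (b), the points $x_j^*$ stay in a compact subset of $M$, because points outside $\supp\psi$ do not move. Hence $x_j\in V$ eventually, and $|x_j-\pi(x_j)|\to0$. By invariance, $x_0\in M$.

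In (c) the cutoffs are inactive, $\hat x=x$ and $K_uJ_uu=u$. So \eqref{eq:rec} reads
\[
x'=F_x,\qquad s'=F_s,\qquad B(x)(u'-F_u)=0 .
\]
Given the first equation, $u'-F_u$ lies in $E^u_{x'}$. For small $\delta_1$ and $\eps_0$ this space is close to $E^u_x$, so $B(x)$ is injective on it. The three equations therefore say that $y'=F=\iota(H_\eps(J(y)))$.
\end{proof}

\subsection{Solving the recurrence}\label{sub:solve}

For a sequence $\by=(y_j)_{j\geq0}$ in $E$ and $\lambda>0$, put $\norm\by_\lambda=\sup_j\lambda^{-j}|y_j|$. The next lemma is the source of all smoothness statements. It differentiates the entries of the Picard iterates, which are ordinary functions of finitely many variables, so no map between sequence spaces has to be differentiable.

\begin{lemma}\label{lem:picard}
Let $q\geq0$, and let the parameter $c$ range over an open subset of a Euclidean space. For $j\geq0$ let $\Phi_j(\by,c)\in E$ be a $C^q$ function of $c$ and of the entries $y_i$ with $|i-j|\leq1$. Let $Y$ be $E$ or a closed ball about $0$ in $E$. Suppose that
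\begin{enumerate}
\item[(i)] $\Phi(\cdot,c)$ maps $Y^{\mathbb N}$ into itself, and $\norm{\Phi(0,c)}_1$ is locally bounded in $c$;
\item[(ii)] $\norm{\Phi(\by,c)-\Phi(\tilde\by,c)}_\lambda\leq\theta\norm{\by-\tilde\by}_\lambda$ for $\lambda=L,L^2,\ldots,L^{\max(q,1)}$;
\item[(iii)] $|\partial_\by^i\partial_c^l\Phi_j|\leq CL^{lj}$ on $Y^{\mathbb N}$, for $1\leq i+l\leq q$.
\end{enumerate}
Then $\Phi(\cdot,c)$ has a unique fixed point with $\norm\by_L<\infty$. It lies in $Y^{\mathbb N}$, each $y_j$ is a $C^q$ function of $c$, and $|D^\ell y_j|\leq C'L^{\ell j}$ for $1\leq\ell\leq q$.
\end{lemma}

\begin{proof}
The iterates $\by^0=0$, $\by^{m+1}=\Phi(\by^m,c)$ stay in $Y^{\mathbb N}$. They converge in $\norm\cdot_L$ to the unique fixed point, locally uniformly in $c$, and each $y^m_j$ is $C^q$. It suffices to show, by induction on $\ell=1,\ldots,q$, that $|D^\ell y_j^m|\leq C'L^{\ell j}$ and that $D^\ell y^m_j$ converges locally uniformly for each $j$.

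Put $\lambda=L^\ell$. By the chain rule,
\begin{equation}\label{eq:chain}
D^\ell y_j^{m+1}=\partial_\by\Phi_j(\by^m,c)\,D^\ell\by^m+Z_j^m ,
\end{equation}
where $Z^m_j$ is a sum of a fixed number of terms
\[
\partial_\by^i\partial_c^l\Phi_j(\by^m,c)\big[D^{\ell_1}\by^m,\ldots,D^{\ell_i}\by^m\big],\qquad 1\leq\ell_1,\ldots,\ell_i<\ell,\quad l+\ell_1+\cdots+\ell_i=\ell .
\]
Only the entries with indices $j-1,j,j+1$ occur. By (iii) and the induction hypothesis, $|Z_j^m|\leq C''\lambda^j$, and for each $j$ both $Z^m_j$ and $\partial_\by\Phi_j(\by^m,c)$ converge locally uniformly. By (ii),
\[
|\partial_\by\Phi_j\,\xi|\leq\theta\max_{|i-j|\leq1}\lambda^{j-i}|\xi_i| .
\]
Hence $\norm{D^\ell\by^{m+1}}_\lambda\leq\theta\norm{D^\ell\by^m}_\lambda+C''$, which gives the bound. Now fix a compact set of parameters and let
\[
\omega_j=\limsup_{m,m'\to\infty}\ \sup_c|D^\ell y_j^m-D^\ell y_j^{m'}| .
\]
The bound shows that $\norm\omega_\lambda<\infty$. Subtracting two copies of \eqref{eq:chain} gives $\omega_j\leq\theta\max_{|i-j|\leq1}\lambda^{j-i}\omega_i$. Thus $\norm\omega_\lambda\leq\theta\norm\omega_\lambda$, and so $\omega=0$.
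\end{proof}

Let $\mathcal W^s$ and $\mathcal W^u$ be the sets of points of $E$ which have a forward, respectively backward, orbit. Put $\rho=L^{-r-1}$. Two points of $\mathcal W^s$ are called \textit{equivalent} if their forward orbits satisfy $\norm{\by-\by^*}_\rho<\infty$, and similarly in $\mathcal W^u$.

\begin{proposition}\label{prop:rec}
Under \textup{(R1)} the following statements hold, as do their time reversals.
\begin{enumerate}
\item[(a)] For each $(x_0,s_0)$ there is exactly one forward orbit. Its terms are $C^r$ in $(x_0,s_0,\eps)$, with $|D^\ell y_j|\leq CL^{\ell j}$ for $1\leq\ell\leq r$. Thus $\mathcal W^s$ is a graph $u=\phi^s(x,s,\eps)$, and $\phi^s$ is $\theta$-Lipschitz in $(x,s)$.
\item[(b)] For each $s\in\R^n$, exactly one point $\Gamma(y_0^*,s,\eps)$ with second component $s$ is equivalent to a given $y_0^*\in\mathcal W^s$. It is $C^r$ in $s$, and $C^{r-1}$ in $(x_0^*,s_0^*,s,\eps)$. The difference $\Delta\by$ of the orbits of two equivalent points satisfies
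\begin{equation}\label{eq:slope}
|\Delta x_0|,\,|\Delta u_0|\leq\theta|\Delta s_0|,\qquad|\Delta y_1|\leq\chi_A|\Delta y_0| .
\end{equation}
\item[(c)] The set $\mathcal S=\mathcal W^s\cap\mathcal W^u$ is a $C^r$ graph $(s,u)=\sigma(x,\eps)$. Each point of $\mathcal W^s$ is equivalent to exactly one point of $\mathcal S$, which is a $C^{r-1}$ function of the given point and $\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit $\eps$ from the arguments of $g,a,b$.

(a) Forward orbits with data $(x_0,s_0)$ are the fixed points of
\[
\Phi_j(\by)=\big(x_{j-1}+g(y_{j-1},y_j),\ a(y_{j-1},y_j),\ b(y_j,y_{j+1})\big),
\]
where for $j=0$ the first two components are replaced by the data. Since $g,a,b$ are bounded, every forward orbit has $\norm\by_L<\infty$. For $L\leq\lambda\leq L^r$, the Lipschitz constant of $\Phi$ in $\norm\cdot_\lambda$ is at most
\[
\max(\lambda^{-1}+\eta,\ \kappa\lambda)\leq\theta .
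\]
So Lemma \ref{lem:picard} applies with $Y=E$, $q=r$ and $c=(x_0,s_0,\eps)$. In the difference $\Delta\by$ of two orbits, every component other than the data has weighted size at most $\theta\norm{\Delta\by}_L$. Hence $\norm{\Delta\by}_L=\max(|\Delta x_0|,|\Delta s_0|)$, and $|\Delta u_0|$ is at most $\theta$ times this number.

(b) We now solve the slow equation backwards. Forward orbits with $s_0=s$ are the fixed points of
\[
\Psi_j(\by)=\big(x_{j+1}-g(y_j,y_{j+1}),\ a(y_{j-1},y_j),\ b(y_j,y_{j+1})\big),
\]
where for $j=0$ the second component is replaced by $s$. For $\rho\leq\lambda\leq L^{-1}$, the Lipschitz constant of $\Psi$ in $\norm\cdot_\lambda$ is at most
\[
\max(\lambda+\eta,\ \kappa\lambda^{-1})\leq\theta .
\]
Substitute $y_j=y_j^*+\rho^jw_j$, where $\by^*$ is the orbit of $y_0^*$. We then seek bounded fixed points of
\begin{equation}\label{eq:rescaled}
\begin{split}
\widetilde\Psi_j(\bw)&=\rho^{-j}\big[\Psi_j(\by^*+(\rho^iw_i)_i)-\Psi_j(\by^*)\big]\\
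&=\int_0^1\partial_\by\Psi_j\big(\by^*+t(\rho^iw_i)_i\big)\,(\rho^{i-j}w_i)_i\,dt,
\end{split}
\end{equation}
where for $j=0$ the second component is replaced by $s-s_0^*$. The map $\widetilde\Psi$ is a $\theta$-contraction in $\norm\cdot_\lambda$ for $\lambda=1,L,\ldots,L^r$. If $Y$ is a closed ball about $0$ of radius greater than $|s-s_0^*|$, then the case $\lambda=1$ shows that $\widetilde\Psi$ preserves $Y^{\mathbb N}$.

It remains to check hypothesis (iii) of Lemma \ref{lem:picard}, for two choices of the parameter.
\begin{itemize}
\item Take $c=s$ and $q=r$. By the first line of \eqref{eq:rescaled}, the $\bw$-derivatives of order $i\geq1$ are $O(\rho^{(i-1)j})$, hence bounded.
\item Take $c=(x_0^*,s_0^*,s,\eps)$ and $q=r-1$. In the second line of \eqref{eq:rescaled}, $\partial_\by\Psi_j$ has bounded derivatives up to order $r-1$, and $D^\ell y_i^*=O(L^{\ell i})$ by (a). The chain rule gives (iii).
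\end{itemize}
This proves the existence, uniqueness and smoothness of $\Gamma$.

For two equivalent points, the argument in (a), with $\Psi$ and $\norm\cdot_\rho$, gives $\norm{\Delta\by}_\rho=|\Delta s_0|$ and the first part of \eqref{eq:slope}. Applied to the shifted orbits, it gives $|\Delta y_1|=|\Delta s_1|$. By (R1) this is at most $\chi_A\max(|\Delta y_0|,|\Delta y_1|)$, and the second part follows.

(c) The points of $\mathcal S$ over $x$ are the fixed points of $(s,u)\mapsto(\phi^u(x,u,\eps),\phi^s(x,s,\eps))$. The points of $\mathcal S$ equivalent to $y_0^*$ correspond to the fixed points of $s\mapsto\phi^u(\Gamma_x,\Gamma_u,\eps)$, where $\Gamma_x,\Gamma_u$ are the components of $\Gamma(y_0^*,s,\eps)$. Both maps are $\theta$-contractions of Euclidean spaces. They are of class $C^r$ and $C^{r-1}$ respectively, and their fixed points inherit this regularity.
\end{proof}

\subsection{Proof of the main results}\label{sub:main}

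By (R1)--(R2) there is a constant $C_0$ such that
\[
|g|,|a|,|b|\leq\kappa\max(|s|,|u|,|s'|,|u'|)+C_0|\eps| .
\]
The supremum $m$ of all $|s_j|$ and $|u_j|$ along a forward orbit is finite and satisfies $m\leq\max(|s_0|,\kappa m+C_0|\eps|)$. With $C_1=C_0/(1-\kappa)$ we obtain
\begin{equation}\label{eq:apriori}
|s_j|,\ |u_j|,\ |x_{j+1}-x_j|\leq\max(|s_0|,C_1|\eps|).
\end{equation}
For backward orbits $|s_0|$ is replaced by $|u_0|$, and for two-sided orbits it is omitted.

Choose an open neighbourhood $M_0$ of $S$ in $M$ whose closure lies in the interior of $O$. Let $U=J(\mathcal B_\delta)$, and let $U_0$ be its part over $M_0$. We take $\delta<\delta_1$, and then $\eps_0<\delta/C_1$, so small that:
\begin{itemize}
\item the $2\delta$-neighbourhood of $S$ in $M$ lies in $M_0$;
\item the $\delta$-neighbourhood of $M_0$ lies in $O$;
\item $H_\eps(U_0)\subset J(\mathcal B_{\delta_1})$.
\end{itemize}
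One more smallness condition on $\delta$ appears in the proof of Theorem \ref{thm:fibers}. From now on we identify $J(\mathcal B_{\delta_1})$ with $\mathcal B_{\delta_1}$. Lemma \ref{lem:prep}(a) and \eqref{eq:apriori} give the following fact.
\begin{itemize}
\item[$(*)$] An orbit of \eqref{eq:rec} with $x_0\in M$ lies entirely in $U$ if it is a forward orbit with $s_0\in E^s_{x_0}$ and $|s_0|<\delta$, or a backward orbit with $u_0\in E^u_{x_0}$ and $|u_0|<\delta$, or a two-sided orbit.
\end{itemize}

\begin{proof}[Proof of Theorems \ref{thm:slow} and \ref{thm:manifolds}]
Define $S_\eps$, $W^s_\eps$ and $W^u_\eps$ as the intersections of $\mathcal S$, $\mathcal W^s$ and $\mathcal W^u$ with $U$, and let $H^\pm_\eps(y_0)=y_{\pm1}$. By $(*)$, these sets are the graphs of $\sigma$, $\phi^s$ and $\phi^u$ over the stated domains, and $H_\eps^\pm$ map $W^{s/u}_\eps$ into themselves. The set $S_\eps$ consists of points on two-sided orbits. By uniqueness of orbits, $H_\eps^\pm$ therefore restrict to mutually inverse maps $h_\eps^{\pm1}$ of $S_\eps$. Smoothness and the Lipschitz bounds in $\eps$ come from Proposition \ref{prop:rec}, and $|\sigma|\leq C_1|\eps|$ by \eqref{eq:apriori}.

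If $y_0\in U_0$, then $x_0$ and $x_{-1}$ lie in $O$. So Lemma \ref{lem:prep}(c) gives $H_\eps=H^+_\eps$ and $H_\eps\circ H_\eps^-=\mathrm{id}$ at such points of $W^s_\eps$ and $W^u_\eps$ respectively. This proves Theorem \ref{thm:slow} and parts (i)--(ii) of Theorem \ref{thm:manifolds}.

Conversely, Lemma \ref{lem:prep}(c) gives $z\to H_\eps(z)$ for every $z\in U_0$, which proves (iv). If $z\in W^u_\eps\cap U_0$, then $H_\eps(z)$ has a backward orbit passing through $z$. Hence $H_\eps(z)\in\mathcal W^u$, and $z$ is determined by $H_\eps(z)$. This is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibers}]
We treat the stable fibers, the unstable case being its time reversal. For $p\in S_\eps$ let $w^s_\eps(p)$ be the set of points of $W^s_\eps$ equivalent to $p$. Each $z\in W^s_\eps$ is equivalent to exactly one $p\in\mathcal S$. This point lies over $M$ by Lemma \ref{lem:prep}(b), and so $p\in S_\eps$ by $(*)$. The fibers therefore partition $W^s_\eps$. Shifting orbits preserves equivalence, which gives (i), and (ii) is the second part of \eqref{eq:slope}.

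To prove (iii), let $p$ lie over $x^*$, let $v\in E^s_{x^*}$ with $|v|<\delta$, and put $R_x=R(E^s_x,E^s_{x^*})$. Recall that $E^s_x$ is defined and smooth for all $x\in\R^n$ near $\overline M$. By \eqref{eq:slope}, the map
\[
x\mapsto\Gamma_x(p,R_xv,\eps)
\]
sends the ball $|x-x^*|\leq2\delta$ into its interior and has Lipschitz constant $O(\delta)$, uniformly in $x^*$. For small $\delta$ it has a unique fixed point $x$, and we define $\Xi_\eps(x^*,v)=\Gamma(p,R_xv,\eps)$. This point lies over $x$, and $x\in M$ by Lemma \ref{lem:prep}(b). Its second component $R_xv$ lies in $E^s_x$ and has length less than $\delta$. By $(*)$ it belongs to $w^s_\eps(p)$.

Conversely, every $(x,s,u)\in w^s_\eps(p)$ satisfies $|x-x^*|<2\delta$ by \eqref{eq:slope}. It therefore arises in this way from exactly one vector, namely $v=R_x^{-1}s$. By Proposition \ref{prop:rec}(b), $\Xi_\eps$ is $C^{r-1}$, and it is $C^r$ in $v$. Its inverse $(x,s,u)\mapsto(x^*,R_x^{-1}s)$ is $C^{r-1}$ by Proposition \ref{prop:rec}(c). For fixed $x^*$ the formula $v=R_x^{-1}s$ is a $C^r$ left inverse, so each disc is embedded.

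The bound $|x-x^*|<2\delta$ also shows that fibers with base point over $S$ lie in $U_0$. For $\eps=0$, (R2) gives $S_0=M$ and $h_0=\mathrm{id}$. If $p\in S$, then by (i) and (ii) the orbit of a point of $w^s_0(p)$ stays in $w^s_0(p)\subset U_0$ and converges to $p$. Conversely, a forward orbit of $H_0$ in $U_0$ lies in $W^s_0$ by Theorem \ref{thm:manifolds}(iv). It thus lies in one fiber and converges to the base point of that fiber. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Send $(x,\eps)$ to $(z_1,\eps)$, where $z_1$ is the first component of the point of $S_\eps$ over $x$. This $C^r$ map is injective on the compact set $S\times\{0\}$ and is a local diffeomorphism at each of its points. It is therefore a diffeomorphism from a neighbourhood of that set onto a neighbourhood of $\mathcal K\times\{0\}$. After decreasing $\eps_0$, this gives $\varphi_\eps$.

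By Theorem \ref{thm:slow} we have $H_\eps(z_1,\varphi_\eps(z_1))=(\bar z_1,\varphi_\eps(\bar z_1))$, where $\bar z_1=z_1$ at $\eps=0$. Differentiate at $\eps=0$, and put $\dot z=(0,\partial_\eps\varphi_\eps)$. We obtain
\[
(I+N\,Df)\dot z+G\in\dot z+TM .
\]
Applying $Df$ gives $(Df\,N)(D_{z_2}f)\,\partial_\eps\varphi_\eps+Df\,G=0$. The matrix $Df\,N$ is invertible, since $1$ is not a non-trivial multiplier. Now \eqref{eq:expansion} follows from Taylor's theorem.
\end{proof}

\section{Examples}\label{sec:examples}

In each example the critical manifold is $\{z_2=0\}$, and $S$ is a compact interval in it.

\subsection*{Superstability}
For $(z_1,z_2)\mapsto(z_1+z_2+\eps,\,z_2^2)$ the non-trivial multiplier vanishes identically. In this case \cite[Theorem 3.4(v)]{JK} gives only Lipschitz fibers, and \cite[Remark 3.5]{JK} leaves open whether this restriction is needed. Theorem \ref{thm:fibers} shows that it is not, for any map. Here the fibers can be seen directly: near $S$ they are the smooth level curves of $z_1+\sum_{j\geq0}z_2^{2^j}$.

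\subsection*{The adapted distance}
Let $z_2\in\R^2$, and consider $(z_1,z_2)\mapsto(z_1,Xz_2)$ with
\[
X=\begin{pmatrix}1/2&2\\0&1/2\end{pmatrix}.
\]
The stable fibers are the sets $\{z_1=\mathrm{const}\}$, and $\nu_A=1/2$. Since $|Xe_2|>2$, the estimate \eqref{eq:rate} fails for $j=1$ if $d$ is replaced by the Euclidean distance.

\subsection*{The remainder for $r=1$}
The $C^1$ map $(z_1,z_2)\mapsto(z_1,\,z_2/2+|\eps|^{3/2})$ has only one invariant graph, namely $z_2=2|\eps|^{3/2}$. The remainder in \eqref{eq:expansion} is therefore not $O(\eps^2)$.

\section{Outlook}\label{sec:outlook}

The proof is short because the layer map fixes $M$ pointwise. This allows $\eta$ to be arbitrarily small, so that the single choice \eqref{eq:theta} replaces the usual list of rate conditions. We have not treated normally hyperbolic manifolds with non-trivial internal dynamics. As usual, $\eps_0$ depends on $r$, and the manifolds depend on the cutoff if $S$ has a boundary. Lemma \ref{lem:picard} already allows the equations to depend on $j$, which suggests that the same argument may be useful for non-autonomous fast-slow maps.

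\end{document}
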